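\documentclass{amsart}
\usepackage{amscd,amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\ann}{ann}

\newcommand{\Fp}     {{\mathbb{F}_p}}
\newcommand{\Fpp}[1] {{\mathbb{F}_p^{#1}}}
\newcommand{\Zpl}    {{\mathbb{Z}_{(p)}}}
\newcommand{\al}     {\alpha}
\newcommand{\lm}     {\lambda}
\newcommand{\sg}     {\sigma}
\newcommand{\Sg}     {\Sigma}
\newcommand{\Dl}     {\Delta}
\newcommand{\Eb}     {\overline{E}}
\newcommand{\fps}[2] {{#1 [\![ #2 ]\!]}}
\newcommand{\xra}    {\xrightarrow}
\newcommand{\BP}[1]  {{BP\langle #1\rangle}}
\newcommand{\cpi}    {{\mathbb{C}P^\infty}}
\newcommand{\catD}   {\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
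\title{A short proof of Strickland's theorem on the $\BP{n}$ cohomology
 of elementary Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In this paper we give a short proof of the main theorem
of Strickland's paper~\cite{st:bpn}.  The theorem concerns the ring
$\BP{m,n}^*BV_w$, where $V_w$ is an elementary Abelian $p$-group of
rank $w=n+1-m$.  It says that an Euler class, a determinant and an
iterated Bockstein in this ring agree (the last up to sign), and that
they generate the $v_m$-torsion.

The original proof builds a tower of regular local rings, finds their
dimension and depth by means of multiple level structures and
quotients of formal groups, and uses them to filter the cohomology
ring.  It also identifies the Bocksteins with Milnor operations.  We
need none of these steps.  Our main tools are Cramer's rule,
Nakayama's lemma and the Gysin sequence.  The point is that one
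cofactor identity drives two inductions: its first component
determines the torsion, and its last component evaluates the iterated
Bockstein.  Once the torsion is known, a count of degrees deals with
the Euler class.  The argument is the same at all primes.

The proof is related to earlier work in the following ways.
\begin{enumerate}
 \item From~\cite{st:bpn} we keep the calculation of
  $\BP{m,n}^*BV_k$ by Gysin sequences, the observation that
  $v_m,\ldots,v_n$ kill the determinant, and the idea of comparing
  torsion classes in mod $p$ cohomology using Moore's
  identity~\cite{mo:tfg}.  Our Lemma~\ref{lem-bockstein} adapts the
  last step in the rank one calculation
  of~\cite[Proposition 3.1]{st:bpn}.  All of this is proved below.
 \item For $m=0$ and groups $V$ of arbitrary rank, Powell~\cite{po:bpn}
  has shown that the $v_n$-torsion in $\BP{n}^*BV$ maps isomorphically
  to the image of $Q_0\cdots Q_n$ in mod $p$ cohomology.  His argument
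  uses a surjectivity theorem of Wilson, a vanishing theorem of
  Margolis type, and Strickland's identification of the Bocksteins.
  We use none of these, and we say nothing about ranks above $w$.
 \item When a square matrix expresses one regular sequence in terms of
  another, its determinant generates the annihilator of the larger
  ideal modulo the smaller.  This is usually called Wiebe's lemma;
  see~\cite{wi:hil} and~\cite[Section 2.3]{brhe:cmr}.  It suggested
  Proposition~\ref{prop-torsion}, but we need the annihilator of the
  single element $v_m$, and we compute that directly.
 \item Treating Euler classes as roots of the $p$-series is familiar
  from Hopkins, Kuhn and Ravenel~\cite{hokura:ggc}, and with
  multiplicities from Greenlees and Strickland~\cite{grst:vlc}.
  Ruan~\cite{ru:gbs} proves vanishing theorems for Tate constructions
  by exhibiting too many roots whose differences are not
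  zero-divisors.  Proposition~\ref{prop-euler} is an argument of that
  kind.  As no $v_i$ is invertible here, we use the grading in place
  of the Weierstrass degree.
\end{enumerate}

\section{Statement of results}\label{sec-results}

All rings are cohomologically graded, all elements and ideals are
homogeneous, and power series rings are formed degree by degree, on
variables of degree two.

Let $p$ be a prime and let $F$ be the usual formal group law over
$BP^*=\Zpl[v_1,v_2,\ldots]$.  Here $|v_i|=2-2p^i$ and $v_0=p$, and the
generators are chosen as in~\cite{st:bpn}, so that
\begin{equation}\label{eq-v}
 [p](t)=v_it^{p^i}\pmod{v_0,\ldots,v_{i-1},t^{p^i+1}}.
\end{equation}
For $0\le m\le n$ we put $w=n+1-m$ and $E=\BP{m,n}$, so that
$E^*=BP^*/(v_i\mid i<m\text{ or }i>n)$.  We write $I$ for the ideal
$I_{n+1}=(v_m,\ldots,v_n)$.  By~\eqref{eq-v}, the lowest term of
$[p](t)$ over $E^*$ is $v_mt^{p^m}$.

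Put $V_k=\Fpp{k}$.  The coordinate functions on $V_k$ give classes
$a_0,\ldots,a_{k-1}\in H^1(BV_k;\Fp)$.  Composing them with the
character $1\mapsto e^{2\pi i/p}$ gives line bundles, with Euler
classes $x_0,\ldots,x_{k-1}$.  We will check in
Corollary~\ref{cor-gysin} that for $k\le w$ the ring $E^*BV_k$ is
\[ R(m,k)=\fps{E^*}{x_0,\ldots,x_{k-1}}/([p](x_0),\ldots,[p](x_{k-1})).
\]
(We omit $n$ from the notation.)  The three elements of $E^*BV_w$ to
be compared are as follows.

\begin{definition}
 For $\lm\in\Fpp{w}$ put
 $x_\lm=[\lm_0](x_0)+_F\cdots+_F[\lm_{w-1}](x_{w-1})$.  Let $\Lambda$
 be the set of nonzero vectors in $\Fpp{w}$ whose last nonzero entry
 is $1$, and put
 \[ \al=\prod_{\lm\in\Lambda}x_\lm^{p^m}. \]
\end{definition}

\begin{definition}
 Expand $[p](t)\in\fps{BP^*}{t}$ in monomials in $t,v_1,v_2,\ldots$.
 Put $\pi_0(t)=t$, and for $i>0$ let $v_i\pi_i(t)$ be the sum of the
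 terms that involve $v_i$ but no later generator.  Put
 \[ \al'=\al'(m,n)=\det\bigl(\pi_i(x_j)\bigr)_{m\le i\le n,\;0\le j<w}.
 \]
\end{definition}

Over $E^*$ we have
\begin{equation}\label{eq-pi}
 [p](t)=\sum_{i=m}^nv_i\pi_i(t),\qquad\qquad
 \pi_i(t)=t^{p^i}\pmod{I}.
\end{equation}
Indeed, $\pi_i(t)$ has degree $2p^i$, so its image in $\fps{\Fp}{t}$ is
a scalar multiple of $t^{p^i}$, and the scalar is $1$ by~\eqref{eq-v}.
It follows from~\eqref{eq-v} and~\eqref{eq-pi} that the coefficients
of $[p](t)$ generate $I$.

\begin{definition}
 Put $\BP{m,m-1}=H\Fp$, and for $i\ge m$ let
 $q_i\colon\BP{m,i-1}\to\Sg^{2p^i-1}\BP{m,i}$ be the Bockstein map for
 $v_i$, as in~\eqref{eq-cofibre} below.  Put
 \[ \al''=\al''(m,n)=q_n\cdots q_m(a_0\cdots a_{w-1}). \]
\end{definition}

The result to be proved is~\cite[Theorem 2.8]{st:bpn}.
\begin{theorem}[Strickland]\label{thm-main}
 In $E^*BV_w$ the following hold.
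 \begin{itemize}
  \item[(a)] $\al=\al'=\pm\al''$, in degree $2p^m(p^w-1)/(p-1)$.
  \item[(b)] $\ann(v_m)=\ann(I)$, and this ideal is freely generated
   by $\al$ as a module over
   $E^*BV_w/I=\fps{\Fp}{x_0,\ldots,x_{w-1}}$.
  \item[(c)] The map $\ann(v_m)\to H^*(BV_w;\Fp)$ is injective.
 \end{itemize}
\end{theorem}

Sections~\ref{sec-spectra} and~\ref{sec-comm-alg} contain four short
lemmas, and the proof itself is in Section~\ref{sec-structure}.  We
show that $\ann(v_m)=(\al')$ by passing from $(m+1,n)$ to $(m,n)$, and
that $\al''=\pm\al'$ by passing from $(m,n-1)$ to $(m,n)$.  We then
show that $v_m\al=0$, after which the equation $\al=\al'$ can be
checked modulo $I$.

\section{The spectra $\BP{m,n}$ and their Bocksteins}
\label{sec-spectra}

Write $MU$ for $MU_{(p)}$, and $\catD_{MU}$ for the triangulated
category of $MU$-modules~\cite{ekmm:rma}.  We take for granted the
construction of the objects that occur in the statement of the theorem
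(see~\cite{st:pmm}, or the summary in~\cite[Section 3]{st:bpn}).  Thus
$E=\BP{m,n}$ and $\Eb=\BP{m,n-1}$ are ring objects in $\catD_{MU}$
with the stated homotopy rings, and there is a cofibration
\begin{equation}\label{eq-cofibre}
 \Sg^{2p^n-2}E\xra{v_n}E\xra{\rho_n}\Eb\xra{q_n}\Sg^{2p^n-1}E
\end{equation}
in $\catD_{MU}$, where $\rho_n$ is a ring map.  When $p=2$ the
construction requires a suitable choice of the $v_i$, and $E$ need not
be commutative.  This will not matter, as every $E$-cohomology ring in
which we calculate is a quotient of
$\fps{MU^*}{x_0,\ldots,x_{k-1}}$ for some $k$.

Let $k>0$ and $X=BV_{k-1}\times\cpi$.  Let $L$ be the universal line
bundle on the second factor, with Euler class $x_{k-1}$.  For any
$MU$-module $M$ we have $M^*X=\fps{(M^*BV_{k-1})}{x_{k-1}}$.  The
bundle $L^{\otimes p}$ has Euler class $f=[p](x_{k-1})$ and circle
bundle $\sg\colon BV_k\to X$.  Put $X'=MU\wedge X_+$ and
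$Y'=MU\wedge(BV_k)_+$.  The Thom isomorphism gives a cofibration
\[ Y'\xra{\sg}X'\xra{f}\Sg^2X'\xra{\partial}\Sg Y' \]
in $\catD_{MU}$, and mapping it into $M$ gives the Gysin sequence
\[ \cdots\to M^{r-2}X\xra{f}M^rX\xra{\sg^*}M^rBV_k
   \xra{\partial^*}M^{r-1}X\to\cdots.
\]
The $q_i$ are maps of $MU$-modules, so they commute with $\partial^*$
up to sign.  For $M=H\Fp$ the map $\partial^*$ is integration along
the fibre, which is linear over $H^*(X;\Fp)$ up to sign.  The fibre
$S^1/C_p$ represents plus or minus the last basis vector of
$\pi_1BV_k=V_k$, so $\partial^*a_{k-1}=\pm1$ and
\begin{equation}\label{eq-integrate}
 \partial^*(a_0\cdots a_{k-1})=\pm a_0\cdots a_{k-2}.
\end{equation}

\begin{lemma}\label{lem-bockstein}
 Suppose that $\Eb^*X$ vanishes in odd degrees.  Let $y,u\in E^*X$ be
 classes of even degree with $v_ny=fu$, and let $z\in\Eb^*BV_k$
 satisfy $\partial^*z=\pm\rho_nu$.  Then $q_nz=\pm\sg^*y$.
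\end{lemma}
\begin{proof}
 Put $r=|y|$ and $e=2p^n-2$.  In the diagram
 \[ \begin{CD}
  X' @>{f}>> \Sg^2X' @>{\partial}>> \Sg Y' @>{-\Sg\sg}>> \Sg X' \\
  @V{y}VV @V{u}VV @VV{c}V @VV{\Sg y}V \\
  \Sg^rE @>>{v_n}> \Sg^{r-e}E @>>{\rho_n}> \Sg^{r-e}\Eb
   @>>{q_n}> \Sg^{r+1}E
 \end{CD} \]
 the rows are cofibrations and the left square commutes, so we can
 choose $c$ to make the other squares commute.  This is a class of odd
 degree in $\Eb^*BV_k$ with $\partial^*c=\rho_nu$ and
 $q_nc=\pm\sg^*y$.  By the Gysin sequence and our hypothesis on
 $\Eb^*X$, the map $\partial^*$ is injective in odd degrees.  Thus
 $z=\pm c$.
\end{proof}

\section{Commutative algebra}\label{sec-comm-alg}

We call an element \emph{regular} on a ring if multiplication by it is
injective; the zero ring is allowed.  Products and divisors of regular
elements are regular.  If $b$ is regular on $B$, then inspection of
lowest terms shows that any series $bt^r+(\text{higher terms})$ is
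regular on $\fps{B}{t}$, and also on each $\fps{B}{t}/t^N$ if $r=0$.

\begin{lemma}\label{lem-swap}
 Suppose that $vy=fu$ in a commutative ring $A$, that $v$ is regular
 on $A$, and that $f$ is regular on $A/(v,u)$.  Then the annihilator
 of $v$ in $A/f$ is generated by $y$.
\end{lemma}
\begin{proof}
 Certainly $vy=0$ in $A/f$.  If $vr=fs$ in $A$, then $fs=0$ in
 $A/(v,u)$, so $s=bu+cv$ for some $b$ and $c$.  Thus $vr=v(by+cf)$, and
 so $r=by+cf$.
\end{proof}

The ring $S=\fps{E^*}{x_0,\ldots,x_{k-1}}$ is local and Noetherian in
the graded sense, by the usual proofs applied to homogeneous elements.
As its ideals are finitely generated, any quotient $B=S/J$ satisfies
$\fps{B}{t}=\fps{S}{t}/J\fps{S}{t}$.  An element $b\in B$ of degree
two lies in $(x_0,\ldots,x_{k-1})$.  By lifting it to $S$ we see that
it can be substituted in power series, and that $t\mapsto t+b$ is an
automorphism of $\fps{B}{t}$.

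\begin{lemma}\label{lem-roots}
 Let $B$ be a quotient of $S$, and let $b_1,\ldots,b_r\in B$ be
 elements of degree two with $b_i-b_j$ regular for $i\neq j$.  If
 $g(t)\in\fps{B}{t}$ is divisible by each $(t-b_i)^N$, then it is
 divisible by their product.
\end{lemma}
\begin{proof}
 By induction $g=Ph$, where $P(t)=\prod_{i<r}(t-b_i)^N$.  After
 translating $t$ we may assume that $b_r=0$.  Then $P(0)$ is regular,
 so $P$ is regular on $\fps{B}{t}/t^N$.  As $t^N$ divides $g$, it
 divides $h$.
\end{proof}

\begin{lemma}[Moore~\cite{mo:tfg}]\label{lem-moore}
 In $\Fp[x_0,\ldots,x_{w-1}]$ we have
 \[ \det\bigl(x_j^{p^i}\bigr)_{0\le i,j<w}=
    \prod_{\lm\in\Lambda}(\lm_0x_0+\cdots+\lm_{w-1}x_{w-1}).
 \]
\end{lemma}
\begin{proof}
 Modulo $\sum_j\lm_jx_j$, the columns satisfy the linear relation with
 coefficients $\lm_j$.  So each factor on the right divides the
 determinant, and as these factors are pairwise non-associate primes,
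 so does their product.  Both sides have degree $1+p+\cdots+p^{w-1}$ as
 polynomials, and both contain $\prod_jx_j^{p^j}$ with coefficient $1$.
\end{proof}

\section{The structure of $E^*BV_w$}\label{sec-structure}

\begin{proposition}\label{prop-regular}
 If $k<w$ then $v_m$ is regular on $R(m,k)$.
\end{proposition}
\begin{proof}
 We use induction on $k$, for all $m$ at once.  The case $k=0$ is
 clear.  For $0<k<w$, put $A=\fps{R(m,k-1)}{x_{k-1}}$ and
 $f=[p](x_{k-1})$, so that $A/f=R(m,k)$.  By induction $v_m$ is regular
 on $A$ and $v_{m+1}$ is regular on $R(m+1,k-1)$.  In
 $A/v_m=\fps{R(m+1,k-1)}{x_{k-1}}$ the series $f$ has lowest
 coefficient $v_{m+1}$, so it is regular there.  Now apply
 Lemma~\ref{lem-swap} with $v=v_m$ and $y=u=0$.
\end{proof}

\begin{corollary}\label{cor-gysin}
 If $k\le w$ then $E^*BV_k=R(m,k)$.
\end{corollary}
\begin{proof}
 This is clear for $k=0$.  For $k>0$, induction gives
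 $E^*(BV_{k-1}\times\cpi)=\fps{R(m,k-1)}{x_{k-1}}$.  The series
 $[p](x_{k-1})$ has lowest coefficient $v_m$, so it is regular on this
 ring, and the Gysin sequence is short exact.
\end{proof}

From now on we write
\[ X=BV_{w-1}\times\cpi,\qquad A=E^*X=\fps{R(m,w-1)}{x_{w-1}},\qquad
   f=[p](x_{w-1}),
\]
and $R=A/f=E^*BV_w$.  By~\eqref{eq-pi}, the ring $R/IR$ is the domain
$\fps{\Fp}{x_0,\ldots,x_{w-1}}$.  Modulo $I$ the law $F$ is additive,
for degree reasons.  Using~\eqref{eq-pi} and the $p^m$'th power of the
identity in Lemma~\ref{lem-moore}, we deduce that
\begin{equation}\label{eq-mod-I}
 \al=\al'\neq0\quad\text{in }R/IR.
\end{equation}

Now regard $\Pi=(\pi_i(x_j))$ as a matrix over $A$, with rows indexed
by $m\le i\le n$ and columns by $0\le j<w$.  Its determinant
$\Dl\in A$ maps to $\al'\in R$.  Let $\Dl_i$ be the minor obtained by
deleting row $i$ and the last column; for $w=1$ this is $1$.
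By~\eqref{eq-pi} we have $(v_m,\ldots,v_n)\Pi=(0,\ldots,0,f)$.
Multiplying on the right by the adjugate of $\Pi$ gives the cofactor
identity
\begin{equation}\label{eq-cramer}
 v_i\Dl=(-1)^{n-i}f\Dl_i\qquad(m\le i\le n).
\end{equation}
When $w>1$, the minor $\Dl_m$ reduces modulo $v_m$ to $\al'(m+1,n)$,
and the minor $\Dl_n$ reduces modulo $v_n$ to $\al'(m,n-1)$.  These two
facts lead to the next two propositions.

\begin{proposition}\label{prop-torsion}
 In $R$ we have $\ann(\al')=IR$ and $(\al')\cap IR=0$.  Moreover,
 $\ann(v_m)=(\al')$, and $v_m$ is regular on $R/\al'$.
\end{proposition}
\begin{proof}
 Equation~\eqref{eq-cramer} gives $I\al'=0$.  If $r\al'\in IR$ then
 $r\in IR$, because $\al'$ is nonzero in the domain $R/IR$, and so
 $r\al'=0$.  This proves the first sentence.

 We prove the second by induction on $w$, with $n$ fixed.  We claim
 that $f$ is regular on $A/(v_m,\Dl_m)$.  If $w=1$ then this ring is
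 zero.  Otherwise it is $\fps{C}{x_{w-1}}$, where
 \[ C=R(m+1,w-1)/\al'(m+1,n). \]
 Here $f$ has lowest coefficient $v_{m+1}$, which is regular on $C$ by
 induction, so the claim holds.  Also, $v_m$ is regular on $A$ by
 Proposition~\ref{prop-regular}.  We can therefore apply
 Lemma~\ref{lem-swap} to the equation $v_m\Dl=\pm f\Dl_m$, and we find
 that $\ann(v_m)=(\al')$ in $R$.  Finally, if $v_mr\in(\al')$ then
 $v_mr\in(\al')\cap IR=0$, so $r\in\ann(v_m)=(\al')$.
\end{proof}

\begin{proposition}\label{prop-bockstein}
 We have $\al''=\pm\al'$.
\end{proposition}
\begin{proof}
 We use induction on $w$, this time with $m$ fixed.  Put
 $z=q_{n-1}\cdots q_m(a_0\cdots a_{w-1})\in\Eb^*BV_w$, so that
 $\al''=q_nz$.  If $w=1$ then $z=a_0$ and
 $\partial^*z=\pm1=\pm\rho_n\Dl_n$.  If $w>1$
 then~\eqref{eq-integrate} and the induction hypothesis give
 \[ \partial^*z=\pm\al''(m,n-1)=\pm\al'(m,n-1)=\pm\rho_n\Dl_n, \]
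 where the middle terms are pulled back from $BV_{w-1}$ to $X$.  The
 ring $\Eb^*X$ vanishes in odd degrees: this is clear for $w=1$, and
 otherwise follows from Corollary~\ref{cor-gysin} for $\Eb$.  As
 $v_n\Dl=f\Dl_n$, Lemma~\ref{lem-bockstein} gives
 $q_nz=\pm\sg^*\Dl=\pm\al'$.
\end{proof}

\begin{proposition}\label{prop-euler}
 We have $v_m\al=0$.
\end{proposition}
\begin{proof}
 We must show that the ring $B=R/\ann(v_m\al)$ is zero.  If
 $v_m^2\al r=0$ in $R$, then $v_m\al r$ lies in $\ann(v_m)\cap IR$,
 which is zero by Proposition~\ref{prop-torsion}.  Thus $v_m$ is
 regular on $B$.

 Let $\lm\in\Fpp{w}$ be nonzero.  Some multiple $c\lm$ lies in
 $\Lambda$, and $x_\lm$ divides $x_{c\lm}=[c](x_\lm)$, so
 $x_\lm^{p^m}$ divides $\al$.  Write $[p](t)=t^{p^m}(v_m+tg(t))$.  As
 $[p](x_\lm)=0$, the element $v_m+x_\lm g(x_\lm)$ kills $\al$, so it is
 zero in $B$.  Thus $x_\lm$ divides $v_m$ in $B$, and so is regular on
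 $B$.  Since $s-t$ divides $s-_Ft$, any difference $x_\lm-x_\mu$ with
 $\lm\neq\mu$ divides $x_{\lm-\mu}$, and is also regular on $B$.

 For every $\lm\in\Fpp{w}$, including zero, the series
 $[p](t)=[p](t-_Fx_\lm)$ is divisible by $(t-x_\lm)^{p^m}$.
 Lemma~\ref{lem-roots} therefore gives a factorisation
 \[ [p](t)=h(t)\prod_{\lm\in\Fpp{w}}(t-x_\lm)^{p^m}
    \qquad\text{in }\fps{B}{t}.
 \]
 The product has degree $2p^{m+w}=2p^{n+1}$, so every coefficient of
 $h$ has degree at most $2-2p^{n+1}$, which is less than $|v_n|$.  Now
 $E^*/I^2$ is spanned over $\Zpl$ by $1,v_m,\ldots,v_n$, and the $x_j$
 have positive degree, so $B/I^2B$ vanishes in degrees less than
 $|v_n|$.  Hence the coefficients of $h$ lie in $I^2B$, and so do those
 of $[p](t)$.  The latter generate $IB$, so $IB=I^2B$, and $IB=0$ by
 Nakayama's lemma.  Thus $v_m$ is both zero and regular on $B$, which
 forces $B=0$.
\end{proof}

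\begin{proof}[Proof of Theorem~\ref{thm-main}]
 By Propositions~\ref{prop-torsion} and~\ref{prop-euler} and
 equation~\eqref{eq-mod-I}, the element $\al-\al'$ lies in
 $\ann(v_m)\cap IR=0$.  Together with
 Proposition~\ref{prop-bockstein} this proves~(a), the degree being
 $2p^m|\Lambda|$.

 Proposition~\ref{prop-torsion} now gives
 $(\al)\subseteq\ann(I)\subseteq\ann(v_m)=(\al)$ and $\ann(\al)=IR$,
 which proves~(b).

 The map $R\to H^*(BV_w;\Fp)$ kills $I$ and sends the $x_j$ to the
 corresponding mod $p$ Euler classes, which are algebraically
 independent.  Its kernel is therefore $IR$, which meets $\ann(v_m)$
 trivially.  This proves~(c).
\end{proof}

Strickland also obtains a filtration of $E^*BV_w$ whose quotients are
free modules over regular local rings.  That is separate from
Theorem~\ref{thm-main}, and the argument above neither uses nor
reproves it.

\begin{thebibliography}{10}

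\bibitem{brhe:cmr}
W.~Bruns and J.~Herzog.
\newblock {\em Cohen-Macaulay Rings}.
\newblock Cambridge University Press, 1993.

\bibitem{ekmm:rma}
A.~D. Elmendorf, I.~Kriz, M.~A. Mandell, and J.~P. May.
\newblock {\em Rings, Modules, and Algebras in Stable Homotopy Theory}.
\newblock Mathematical Surveys and Monographs 47, American
 Mathematical Society, 1997.

\bibitem{grst:vlc}
J.~P.~C. Greenlees and N.~P. Strickland.
\newblock Varieties and local cohomology for chromatic group
 cohomology rings.
\newblock {\em Topology}, 38:1093--1139, 1999.

\bibitem{hokura:ggc}
M.~J. Hopkins, N.~J. Kuhn, and D.~C. Ravenel.
\newblock Generalized group characters and complex oriented cohomology
 theories.
\newblock {\em J. Amer. Math. Soc.}, 13:553--594, 2000.

\bibitem{mo:tfg}
E.~H. Moore.
\newblock A two-fold generalization of Fermat's theorem.
\newblock {\em Bull. Amer. Math. Soc.}, 2:189--199, 1896.

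\bibitem{po:bpn}
G.~Powell.
\newblock On the $\BP{n}$-cohomology of elementary abelian $p$-groups.
\newblock {\em Trans. Amer. Math. Soc.}, 368:8029--8046, 2016.

\bibitem{ru:gbs}
Y.~Ruan.
\newblock A general blue-shift phenomenon.
\newblock arXiv:2301.05030.

\bibitem{st:pmm}
N.~P. Strickland.
\newblock Products on $MU$-modules.
\newblock {\em Trans. Amer. Math. Soc.}, 351:2569--2606, 1999.

\bibitem{st:bpn}
N.~P. Strickland.
\newblock The $\BP{n}$ cohomology of elementary Abelian groups.
\newblock {\em J. London Math. Soc. (2)}, 61:93--109, 2000.
\newblock Numbering as in arXiv:math/0011120.

\bibitem{wi:hil}
H.~Wiebe.
\newblock \"Uber homologische Invarianten lokaler Ringe.
\newblock {\em Math. Ann.}, 179:257--274, 1969.

\end{thebibliography}

\end{document}
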